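\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{rmrk}[dfn]{Remark}
\numberwithin{equation}{section}

\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}

\title[Type I CCR flows from two commuting shifts]{Type I multiparameter CCR flows from two commuting shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Sarkar and Sundar: over every pointed, spanning, closed convex cone of dimension at least two, there are uncountably many type I CCR flows of any prescribed non-zero index, none of which is a pullback of a one parameter flow. The examples are made from the shift semigroup on the Hardy space and its conjugate by a M\"obius transformation.
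\end{abstract}

\maketitle

\noindent {\bf AMS Classification No.:} Primary 46L55; Secondary 47D03.\\
{\bf Keywords:} $E_0$-semigroups, CCR flows, index, inner functions.

\section{Introduction}

By the work of Arveson (\cite{Arveson}), a one parameter CCR flow has enough units to generate its product system, and it is determined up to cocycle conjugacy by its index. When the half line is replaced by a cone $P \subset \bbr^d$, units become scarce. The examples studied in \cite{ASS} and \cite{AS} have none besides the multiples of the vacuum. A one parameter flow $\beta$ and a homomorphism $\phi:P \to [0,\infty)$ do give a flow $\{\beta_{\phi(x)}\}_{x \in P}$ with many units, called a \emph{pullback} of $\beta$, but nothing new is obtained in this way. This led Sarkar and Sundar to the following question.

\vspace{2.5mm}
\noindent
\textbf{Question:} Can a multiparameter CCR flow be generated by its units without being a pullback?
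\vspace{2.5mm}

Their answer is the theorem below. The case $k=1$ is the main result of \cite{SS1}, and the other values of $k$ are recorded in the closing remark of that paper.

\begin{thm}
\label{main}
Let $P$ be a pointed, spanning, closed convex cone in $\bbr^d$, where $d \geq 2$, and let $k \in \{1,2,\dots\} \cup \{\infty\}$. There is a family $\{\alpha^{(r)}\}_{r>0}$ of CCR flows over $P$ with the following properties.
\begin{enumerate}
\item[(1)] Each $\alpha^{(r)}$ is type I and has index $k$.
\item[(2)] If $r \neq r'$, then $\alpha^{(r)}$ and $\alpha^{(r')}$ are not cocycle conjugate.
\item[(3)] No $\alpha^{(r)}$ is cocycle conjugate to a pullback of a one parameter $E_0$-semigroup.
\end{enumerate}
\end{thm}

The examples in \cite{SS1} come from translations on the image of $P$ in a cylinder $\bbr \times \mathbb{T}^{d-1}$. Their index is found by computing additive cocycles and studying the boundary of this image. The type I property rests on a theorem of Hilgert and Neeb on Wiener--Hopf algebras (\cite{HN}) and on the description of local projective cocycles in \cite{Sundar}. The flows are told apart by the theorem that a CCR flow determines the underlying pure isometric representation (\cite{Sundar}, \cite{SS1}). Later, Sarkar and Sundar (\cite{SS2}) induced isometric representations from $\mathbb{N}^d$ and obtained CCR flows of every index that are moreover prime. There too, the passage from representations to flows uses the structure theory of \cite{Sundar} and \cite{SS1}.

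The proof given here uses none of these results. Apart from the Paley--Wiener theorem and the basic definitions, it needs only Arveson's list of the units of a one parameter CCR flow.

The idea is to make the isometric representation equal to the ordinary shift along one \emph{boundary} ray of $P$. Since every element of $P$ commutes with that ray, the units and the subsystems can be read off from the ray alone. What remains is to find a second semigroup of isometries that commutes with the shift and to which the additive cocycle of the shift extends. On the Hardy space of the upper half plane, the shift is multiplication by $e^{isz}$. We adjoin multiplication by $e^{itz/(1-z)}$, which is the same shift in another coordinate. The cocycle is then
\[
\frac{e^{isz}e^{itz/(1-z)}-1}{iz},
\]
and all three parts of the theorem follow by inspecting this function.

Several ingredients are borrowed. Semigroups of inner functions are classical; see, for instance, Appendix A of \cite{LW}. The function above is a boundary reproducing kernel of a model space, of the kind studied by Ahern and Clark (\cite{AC}). The link between units and additive cocycles over cones is from \cite{ASS}, and the relation $u_xu_y=u_yu_x$ is used to constrain the units of CAR flows in \cite{NS}. The notions of index and of type I are those of \cite{SS1}.

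Section 2 fixes the definitions. Section 3 contains the reduction to a ray. In Section 4, we construct the examples and prove Theorem \ref{main}.

\section{Preliminaries}

Throughout, $P$ is a closed convex cone in $\bbr^d$ with $P-P=\bbr^d$ and $P \cap -P=\{0\}$. Hilbert spaces are separable, and inner products are linear in the first variable.

An \emph{$E_0$-semigroup over $P$} is a semigroup $\alpha=\{\alpha_x\}_{x \in P}$ of unital normal $*$-endomorphisms of some $B(\cll)$ such that $x \mapsto \alpha_x(A)$ is weakly continuous for each $A$. Its \emph{product system} consists of the spaces
\[
E(x):=\{f \in B(\cll): \alpha_x(A)f=fA \textrm{ for all } A \in B(\cll)\},
\]
which are Hilbert spaces for the inner product given by $g^*f=\langle f|g \rangle 1$. Composition of operators maps $E(x) \times E(y)$ into $E(x+y)$, and
\begin{equation}
\label{tensor}
\langle fg|f'g' \rangle=\langle f|f' \rangle \langle g|g' \rangle \qquad (f,f' \in E(x),\ g,g' \in E(y)).
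\end{equation}
A \emph{unit} is a strongly continuous family of non-zero elements $u_x \in E(x)$ with $u_{x+y}=u_xu_y$. A \emph{subsystem} is a family of non-zero closed subspaces $F(x) \subset E(x)$ such that $F(x+y)$ is the closed linear span of $F(x)F(y)$ for all $x,y \in P$.

\begin{dfn}\rm
Suppose that $\alpha$ has a unit.
\begin{enumerate}
\item[(1)] We call $\alpha$ \emph{type I} if the only subsystem containing all the units is $E$.
\item[(2)] Let $b$ be an interior point of $P$. For units $u,v$, define $c_b(u,v) \in \bbc$ by $\langle u_{tb}|v_{tb} \rangle=e^{tc_b(u,v)}$ for $t \geq 0$. On the finitely supported functions $h$ on the set of units with $\sum_u h(u)=0$, consider the seminorm given by
\[
\|h\|_b^2:=\sum_{u,v}h(u)\overline{h(v)}c_b(u,v).
\]
The \emph{index} of $\alpha$ is the dimension of the Hilbert space obtained by dividing out the null vectors and completing.
\end{enumerate}
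\end{dfn}

The index does not depend on $b$. For our examples, this will be visible from the computation.

Two $E_0$-semigroups $\alpha$ and $\alpha'$ are \emph{cocycle conjugate} if, once their Hilbert spaces are identified by a unitary, $\alpha'_x=\mathrm{Ad}(U_x) \circ \alpha_x$ for a strongly continuous family of unitaries with $U_{x+y}=U_x\alpha_x(U_y)$. In that case, the maps $f \mapsto U_xf$ are unitaries from $E(x)$ onto $E'(x)$. They respect products, and they give a bijection between the units of $\alpha$ and those of $\alpha'$. This is all that we need about cocycle conjugacy.

\medskip
\noindent\textbf{CCR flows.}
Let $V$ be an \emph{isometric representation} of $P$ on $\clh$, that is, a strongly continuous semigroup of isometries. Let $\Gamma(\clh)$ be the symmetric Fock space. Its exponential vectors $e(\eta)$ depend continuously on $\eta$, form a total set, and satisfy $\langle e(\xi)|e(\eta) \rangle=e^{\langle \xi|\eta \rangle}$. The \emph{CCR flow} $\alpha^V$ is the $E_0$-semigroup on $B(\Gamma(\clh))$ that acts on the Weyl operators by $\alpha_x^V(W(\eta))=W(V_x\eta)$.

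Under the unitary $e(\xi) \otimes e(\eta) \mapsto e(\xi+V_x\eta)$ from $\Gamma(\ker V_x^*) \otimes \Gamma(\clh)$ onto $\Gamma(\clh)$, we have $\alpha^V_x(A)=1 \otimes A$. So the elements of $E(x)$ are the operators $g \mapsto f \otimes g$ with $f \in \Gamma(\ker V_x^*)$. We identify each such operator with $f$, which is its value at $e(0)$. Thus $E(x)=\Gamma(\ker V_x^*) \subset \Gamma(\clh)$, and the product is
\[
e(\xi)e(\xi')=e(\xi+V_x\xi') \qquad (\xi \in \ker V_x^*,\ \xi' \in \ker V_y^*).
\]
For $f \in E(x)$, $g \in E(y)$ and $\eta \in \clh$, it follows that
\begin{equation}
\label{pairing}
\langle fg|e(\eta) \rangle=\langle f|e(\eta) \rangle \langle g|e(V_x^*\eta) \rangle,
\end{equation}
since this is clear when $f$ and $g$ are exponential vectors.

An \emph{additive cocycle} of $V$ is a continuous map $\xi:P \to \clh$ with $\xi_x \in \ker V_x^*$ and $\xi_{x+y}=\xi_x+V_x\xi_y$. For such a map, $\{e(\xi_x)\}_{x \in P}$ is a unit of $\alpha^V$. The zero cocycle gives the \emph{vacuum unit}, which we denote by $\omega$. Note that $f\omega_y=f$ as vectors of $\Gamma(\clh)$.

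Let $\{S_t\}_{t \geq 0}$ be the right shift semigroup on $L^2(0,\infty)$, and let $\clk$ be a non-zero Hilbert space.

\begin{thm}[{\cite[Theorem 2.6.4]{Arveson}}]
\label{one parameter}
Every unit of the CCR flow of $\{S_t \otimes 1\}_{t \geq 0}$ on $L^2(0,\infty) \otimes \clk$ has the form $u_t=e^{\lambda t}e(1_{(0,t)} \otimes \zeta)$ with $\lambda \in \bbc$ and $\zeta \in \clk$.
\end{thm}

\section{Reduction to a ray}

In this section, we show that a single ray on which $V$ is the shift controls both the units and the subsystems.

\begin{ppsn}
\label{ray}
Let $V$ be an isometric representation of $P$ on $\clh=L^2(0,\infty) \otimes \clk$, and let $a \in P$. Assume that
\begin{enumerate}
\item[(a)] $V_{ta}=S_t \otimes 1$ for all $t \geq 0$, and
\item[(b)] for each $\zeta \in \clk$, there is an additive cocycle $\xi^\zeta$ of $V$ such that $\xi^\zeta_{ta}=1_{(0,t)} \otimes \zeta$ for all $t \geq 0$.
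\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(1)] Every unit of $\alpha^V$ has the form $u_x=\chi(x)e(\xi_x^\zeta)$, where $\zeta \in \clk$ and $\chi:P \to \bbc \setminus \{0\}$ is continuous and multiplicative.
\item[(2)] The flow $\alpha^V$ is type I.
\end{enumerate}
\end{ppsn}

\noindent\textit{Proof.} Put $\clh_t:=\ker V_{ta}^*=L^2(0,t) \otimes \clk$. The union of these spaces is dense in $\clh$. Hence a vector of $\Gamma(\clh)$ is determined by its inner products with the vectors $e(\eta)$, where $\eta \in \clh_t$ and $t>0$.

(1) Let $u$ be a unit. The function $\chi(x):=\langle u_x|e(0) \rangle$ is continuous, and it is multiplicative by \eqref{pairing}. By Theorem \ref{one parameter}, there are $\lambda \in \bbc$ and $\zeta \in \clk$ such that $u_{ta}=e^{\lambda t}e(\xi_{ta})$ for all $t$, where $\xi:=\xi^\zeta$.

Let $x \in P$ and $\eta \in \clh_t$. Pair both sides of $u_xu_{ta}=u_{ta}u_x$ with $e(\eta)$. Using \eqref{pairing} and $V_{ta}^*\eta=0$, and cancelling $e^{\lambda t}$, we get
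\[
\langle u_x|e(\eta) \rangle\, e^{\langle V_x\xi_{ta}|\eta \rangle}=e^{\langle \xi_{ta}|\eta \rangle}\chi(x).
\]
The cocycle identity gives $\xi_{ta}-V_x\xi_{ta}=\xi_x-V_{ta}\xi_x$, and $V_{ta}\xi_x \perp \eta$. Therefore $\langle u_x|e(\eta) \rangle=\chi(x)e^{\langle \xi_x|\eta \rangle}$. This shows that $u_x=\chi(x)e(\xi_x)$, and in particular $\chi(x) \neq 0$.

(2) Let $F$ be a subsystem containing all the units. The products
\[
e(\xi^{\zeta_1}_{t_1a}) \cdots e(\xi^{\zeta_n}_{t_na}) \qquad (t_1+\dots+t_n=t)
\]
lie in $F(ta)$, and they are the exponentials of the step functions in $\clh_t$. So $e(\eta) \in F(ta)$ for every $\eta \in \clh_t$. For $x \in P$, it follows that
\[
e(\eta)=e(\eta)\omega_x \in F(ta+x)=\overline{\mathrm{span}}\,F(x)F(ta).
\]
Suppose that $f \in E(x)$ is orthogonal to $F(x)$. By \eqref{tensor}, the vector $f=f\omega_{ta}$ is orthogonal to $F(x)F(ta)$, and hence to $e(\eta)$. As $t$ and $\eta \in \clh_t$ are arbitrary, $f=0$. Thus $F(x)=E(x)$. \hfill $\Box$

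\section{The examples}

We first treat the quadrant $\bbr_+^2=[0,\infty)^2$. Let $H^2 \subset L^2(\bbr,dz/2\pi)$ be the Hardy space of the upper half plane. By the Paley--Wiener theorem (\cite[Theorem 19.2]{Rudin}), the map $g \mapsto \int_0^\infty g(\tau)e^{i\tau z}d\tau$ is a unitary from $L^2(0,\infty)$ onto $H^2$. We use it to identify the two spaces. Then $S_s$ is multiplication by $e^{isz}$, and $1_{(0,s)}$ is the function
\[
\sigma_s(z):=\frac{e^{isz}-1}{iz}.
\]
In particular, $\sigma_s \perp S_sH^2$ and $\|\sigma_s\|^2=s$. For $p=(s,t) \in \bbr_+^2$, set
\[
\psi(z):=\frac{z}{1-z}, \qquad \theta_p(z):=e^{isz+it\psi(z)}, \qquad \gamma_p(z):=\frac{\theta_p(z)-1}{iz},
\]
and let $M_p$ be multiplication by $\theta_p$.

\begin{lmma}
\label{two shifts}
The operators $M_p$ form an isometric representation of $\bbr_+^2$ on $H^2$, and $\gamma$ is an additive cocycle of it. Moreover, $\|\gamma_{(s,t)}\|^2=s+t$, and $p \mapsto \gamma_p$ is injective.
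\end{lmma}

\noindent\textit{Proof.} The M\"obius map $\psi$ preserves the extended real line and both half planes, and $\psi'(z)=(1-z)^{-2}$. Hence
\[
(Rf)(z):=\frac{f(\psi(z))}{1-z}
\]
defines a unitary on $L^2(\bbr)$. The functions $(z-w)^{-1}$ with $\mathrm{Im}\,w<0$ are total in $H^2$, and $R$ sends $(z-w)^{-1}$ to $(1+w)^{-1}(z-\psi^{-1}(w))^{-1}$. So $R$ restricts to a unitary on $H^2$.

The operator $T_t:=RS_tR^*$ is multiplication by $e^{it\psi}$. Thus $S$ and $T$ commute, and $M_{(s,t)}=S_sT_t$ is an isometric representation. Since $(1-z)\psi(z)=z$, we have $R\sigma_t=(e^{it\psi}-1)/(iz)$. Therefore
\[
\gamma_{(s,t)}=\sigma_s+S_sR\sigma_t.
\]
This shows that $\gamma$ is a continuous map into $H^2$. As $\sigma_s \perp S_sH^2$ and $R\sigma_t \perp T_tH^2$, the two summands are orthogonal to $S_sT_tH^2$ and to each other. Hence $\gamma_{(s,t)} \in \ker M_{(s,t)}^*$ and $\|\gamma_{(s,t)}\|^2=s+t$. The cocycle identity follows from $\theta_p\theta_q-1=(\theta_p-1)+\theta_p(\theta_q-1)$.

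Finally, $\gamma_p$ determines $\theta_p$, whose logarithmic derivative $is+it(1-z)^{-2}$ determines $p=(s,t)$. \hfill $\Box$

\medskip
Now let $P$ and $k$ be as in Theorem \ref{main}. The set $P \setminus \{0\}$ is non-empty, proper and closed in the connected space $\bbr^d \setminus \{0\}$, so it is not open. Hence $P$ has a boundary point $a \neq 0$. A supporting hyperplane at $a$ gives a non-zero linear functional $m$, and a hyperplane separating $-a$ from $P$ gives a linear functional $\ell$, such that
\[
\ell \geq 0 \textrm{ and } m \geq 0 \textrm{ on } P, \qquad \ell(a)=1, \qquad m(a)=0.
\]
Fix an interior point $b$ of $P$. Being non-zero and non-negative on $P$, both $\ell$ and $m$ are strictly positive at $b$.

Let $\clk$ have dimension $k$. For $r>0$, $x \in P$ and $\zeta \in \clk$, define
\[
V_x:=M_{(\ell(x),\,rm(x))} \otimes 1, \qquad \xi_x^\zeta:=\gamma_{(\ell(x),\,rm(x))} \otimes \zeta.
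\]
By Lemma \ref{two shifts}, $V$ is an isometric representation of $P$ on $H^2 \otimes \clk$, and each $\xi^\zeta$ is an additive cocycle of $V$. Let $\alpha^{(r)}$ be the CCR flow of $V$.

Since $(\ell(ta),rm(ta))=(t,0)$, the hypotheses of Proposition \ref{ray} hold. So every unit $u$ of $\alpha^{(r)}$ can be written as $u_x=\chi_u(x)e(\xi_x^{\zeta_u})$, and every vector of $\clk$ occurs as some $\zeta_u$. Put $L_r:=\ell+rm$. By Lemma \ref{two shifts}, any two units satisfy
\begin{equation}
\label{covariance}
\langle u_x|v_x \rangle=\chi_u(x)\overline{\chi_v(x)}\,e^{L_r(x)\langle \zeta_u|\zeta_v \rangle}.
\end{equation}

\begin{ppsn}
\label{index}
The flow $\alpha^{(r)}$ is type I and has index $k$.
\end{ppsn}

\noindent\textit{Proof.} It is type I by Proposition \ref{ray}. Write $\chi_u(tb)=e^{t\lambda_u}$. By \eqref{covariance},
\[
c_b(u,v)=\lambda_u+\overline{\lambda_v}+L_r(b)\langle \zeta_u|\zeta_v \rangle.
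\]
If $\sum_u h(u)=0$, the terms $\lambda_u$ and $\overline{\lambda_v}$ contribute nothing to $\|h\|_b^2$, and so
\[
\|h\|_b^2=L_r(b)\Big\|\sum_u h(u)\zeta_u\Big\|^2.
\]
Here $L_r(b)>0$, and the sums $\sum_u h(u)\zeta_u$ exhaust $\clk$. Hence the index is $\dim \clk=k$. \hfill $\Box$

\begin{ppsn}
\label{distinct}
If $\alpha^{(r)}$ and $\alpha^{(r')}$ are cocycle conjugate, then $r=r'$.
\end{ppsn}

\noindent\textit{Proof.} For units $u,v$ of $\alpha^{(r)}$, \eqref{covariance} gives
\[
-\log \frac{|\langle u_x|v_x \rangle|^2}{\|u_x\|^2\|v_x\|^2}=\|\zeta_u-\zeta_v\|^2L_r(x).
\]
As $u$ and $v$ vary, these functions of $x \in P$ run through the non-negative multiples of $L_r$. The left hand side is preserved by a cocycle conjugacy, so $L_r$ is a multiple of $L_{r'}$. Both equal $1$ at $a$, and hence they coincide. Evaluating at $b$, we obtain $r=r'$. \hfill $\Box$

\begin{ppsn}
\label{not pullback}
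Let $\beta$ be a one parameter $E_0$-semigroup, and let $\phi:P \to [0,\infty)$ be a homomorphism. Then $\alpha^{(r)}$ is not cocycle conjugate to $\{\beta_{\phi(x)}\}_{x \in P}$.
\end{ppsn}

\noindent\textit{Proof.} Suppose that it is. Let $x,y \in P$ satisfy $\phi(x)=\phi(y)$. If $u$ is a unit of the pullback, then $u_x$ and $u_y$ commute and belong to the same space of intertwiners. Hence
\[
\|u_x\|^2u_y=u_x^*u_xu_y=u_x^*u_yu_x=\langle u_y|u_x \rangle u_x,
\]
and $u_y$ is a non-zero multiple of $u_x$. Consequently, $u_xv_y$ and $u_yv_x$ are proportional for any two units $u,v$ of the pullback. The same must then be true for $\alpha^{(r)}$.

Take $u=e(\xi^\zeta)$ with $\zeta \neq 0$, and $v=\omega$. We find that $e(\xi_x^\zeta)$ and $e(\xi_y^\zeta)$ are proportional. Comparing their vacuum and one particle components gives $\xi_x^\zeta=\xi_y^\zeta$. By the injectivity in Lemma \ref{two shifts}, we have proved that
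\begin{equation}
\label{factor}
\phi(x)=\phi(y) \quad \Longrightarrow \quad \ell(x)=\ell(y) \textrm{ and } m(x)=m(y).
\end{equation}

Since $\phi$ is additive and non-negative, $\phi(tx)=t\phi(x)$ for $t \geq 0$. So \eqref{factor} applies to $x=\phi(b)a$ and $y=\phi(a)b$, and it yields $0=\phi(a)m(b)$. Thus $\phi(a)=0=\phi(0)$. A second application of \eqref{factor} gives $\ell(a)=\ell(0)=0$, which is a contradiction. \hfill $\Box$

\medskip
Propositions \ref{index}, \ref{distinct} and \ref{not pullback} together prove Theorem \ref{main}.

\begin{rmrk}\rm
The representations $V$ are pure, and for $k=1$ they are irreducible, because this is already so on the ray through $a$. For $k \geq 2$, they are multiples of an irreducible representation, as in \cite{SS1}; irreducible examples of higher index are given in \cite{SS2}. Unlike the representations of \cite{SS1}, ours factor through a two dimensional cone for every $d$.
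\end{rmrk}

\begin{thebibliography}{99}

\bibitem{AC}
P.~R. Ahern and D.~N. Clark, \emph{Radial limits and invariant subspaces}, Amer. J. Math. \textbf{92} (1970), 332--342.

\bibitem{ASS}
A. Arjunan, R. Srinivasan and S. Sundar, \emph{E-semigroups over closed convex cones}, arXiv:1807.11375.

\bibitem{AS}
A. Arjunan and S. Sundar, \emph{CCR flows associated to closed convex cones}, M\"unster J. Math. \textbf{13} (2020), 115--143.

\bibitem{Arveson}
W. Arveson, \emph{Noncommutative dynamics and E-semigroups}, Springer Monographs in Mathematics, Springer, New York, 2003.

\bibitem{HN}
J. Hilgert and K.-H. Neeb, \emph{Wiener--Hopf operators on ordered homogeneous spaces. I}, J. Funct. Anal. \textbf{132} (1995), 86--118.

\bibitem{LW}
R. Longo and E. Witten, \emph{An algebraic construction of boundary quantum field theory}, Comm. Math. Phys. \textbf{303} (2011), 213--232.

\bibitem{NS}
C.~H. Namitha and S. Sundar, \emph{On multiparameter CAR flows}, arXiv:2312.06433.

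\bibitem{Rudin}
W. Rudin, \emph{Real and complex analysis}, third edition, McGraw-Hill, New York, 1987.

\bibitem{SS1}
P. Sarkar and S. Sundar, \emph{Examples of multiparameter CCR flows with non-trivial index}, arXiv:2108.04999.

\bibitem{SS2}
P. Sarkar and S. Sundar, \emph{Induced isometric representations}, New York J. Math. \textbf{30} (2024), 1534--1555.

\bibitem{Sundar}
S. Sundar, \emph{Arveson's characterisation of CCR flows: the multiparameter case}, J. Funct. Anal. \textbf{280} (2021), 108802.

\end{thebibliography}

\end{document}
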